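\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\gldim}{\operatorname{gl.dim.}}
\newcommand{\repdim}{\operatorname{rep.dim.}}
\newcommand{\Triv}{\operatorname{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
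\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{The Representation Dimension of a Selfinjective Algebra\\ of Piecewise Hereditary Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, over any field, every selfinjective algebra of piecewise hereditary type has representation dimension at most three, and we construct an Auslander generator. This includes the algebras of wild canonical type. The same method bounds the representation dimension of the trivial extension of any algebra of finite global dimension. For $d$-representation infinite algebras the bound is $d+2$, and it is optimal. We also show that symmetric algebras with a generalised standard stable tube can have arbitrarily large representation dimension.
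\end{abstract}

\section{Introduction}

This paper is concerned with the representation dimension of the selfinjective algebras which are built from algebras of finite global dimension. Auslander introduced this invariant in \cite{A} and proved that it is at most two exactly for the representation-finite algebras. It is always finite \cite{I}, but it takes arbitrarily large values \cite{Ro1}. The value three occurs throughout tilting theory: it is an upper bound for tilted algebras \cite{APT} and for quasitilted algebras \cite{Op}.

The corresponding selfinjective algebras are the orbit algebras $\hat B/G$, where $\hat B$ is the repetitive category \cite{HW} of an algebra $B$ and $G$ is an infinite cyclic admissible group of automorphisms of $\hat B$. Coelho and Platzeck obtained the bound three for trivial extensions of iterated tilted algebras \cite{CP}. Assem, Skowro\'nski and Trepode obtained it for all $G$ when $B$ is tilted of euclidean type \cite{AST1} or of wild type \cite{AST2}. They later extended this to arbitrary fields and to socle equivalent algebras \cite{AST3}. Recently, Chen, Chen, Wen and Xia proved the bound for all tame algebras over an algebraically closed field \cite{CCWX}. Their theorem covers the orbit algebras of tubular type over such a field.

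These results leave out the algebras of wild canonical type, and those of tubular type over a general field. Our first theorem treats every piecewise hereditary algebra, in particular every quasitilted algebra, by a single argument which uses none of the results just quoted.

\begin{thmA}
Let $B$ be a piecewise hereditary algebra over an arbitrary field, and let $G$ be an infinite cyclic admissible group of automorphisms of $\hat B$. Then $\repdim \hat B/G=2$ if $B$ is of Dynkin type, and $\repdim \hat B/G=3$ otherwise.
\end{thmA}

The proofs in \cite{AST1,AST2} cut the module category of $\hat B$ along slices lying in separating acyclic components. In the new cases there are no such components. We replace the slices by a $G$-periodic chain of tilting objects in the derived category of $B$, in which consecutive members are close to each other. As in those papers, the Auslander generator is then obtained by pushing down.

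The method also applies when $B$ is not piecewise hereditary. We denote by $\nu_{\hat B}$ the Nakayama automorphism of $\hat B$, so that $\hat B/(\nu_{\hat B})$ is the trivial extension $\Triv(B)$.

\begin{thmB}
Let $B$ be an algebra of finite global dimension $d$, and let $c$ be the least integer such that $\Ext^c_B(DB,B)\neq0$. Let $G$ be generated by $\rho\nu_{\hat B}^r$, where $\rho$ is a rigid automorphism and $r\geq1$. Then
\[ \repdim \hat B/G\leq 2d-c+2 .\]
In particular, $\repdim \hat B/G\leq d+2$ if $B$ is $d$-representation infinite. The latter bound is attained for every $d\geq1$.
\end{thmB}

The $d$-representation infinite algebras of \cite{HIO} are the higher analogues of the representation-infinite hereditary algebras. The case $d=2$ shows that Theorem A does not extend to all algebras of global dimension two. We have not been able to decide whether $\repdim\Triv(B)\leq \gldim B+2$ holds for every $B$.

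The second main result of \cite{AST2} says that an acyclic generalised standard Auslander--Reiten component forces a selfinjective algebra to have representation dimension three. In 7.2 we deduce from Theorem A a similar statement for certain families of quasi-tubes. However, acyclicity cannot simply be omitted.

\begin{thmC}
Over an algebraically closed field there exists, for each $n\geq1$, a symmetric algebra $A$ which has a generalised standard stable tube and satisfies $\repdim A\geq n+2$.
\end{thmC}

The paper is organised as follows. Section 2 collects notation and known facts. Section 3 explains how to glue resolutions in a derived category. Sections 4 and 5 supply the pieces to be glued, for Theorems A and B respectively. Section 6 passes to orbit algebras, and section 7 proves the upper bounds. The examples of section 8 give the lower bounds in Theorems B and C.

\section{Preliminaries}

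\subsection{Notation}

We fix a field $k$ and write $D=\Hom_k(-,k)$. The algebras $A$ and $B$ are basic, connected and finite dimensional, and modules are finite dimensional right modules. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. A subcategory is \emph{finite} if it contains only finitely many indecomposable objects up to isomorphism.

Throughout, $B$ has finite global dimension and $\cD=D^b(\mod B)$. We abbreviate a triangle $X\to Y\to Z\to X[1]$ to $X\to Y\to Z$, and call $X$ the \emph{cocone} of $Y\to Z$. The category $\cD$ has a Serre functor $\Se$, with $\Se B=DB$ and
\[ D\Hom(X,Y)\cong\Hom(Y,\Se X)\cong\Hom(\Se^{-1}Y,X). \]
We set
\[ \tau=\Se[-1],\qquad \nu=\Se[1]=\tau[2]. \]
Every triangle autoequivalence of $\cD$ commutes with $\Se$, $\tau$ and $\nu$ on isomorphism classes of objects. For a class $\cU$ of objects, $\cU^\perp$ consists of the objects $X$ with $\Hom(\cU,X)=0$. General references are \cite{ARS,H1}.

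\subsection{Representation dimension}

For a non-semisimple algebra $A$, the number $\repdim A$ is the least global dimension of $\End_AM$, where $M$ runs over the generator-cogenerators of $\mod A$. A module $M$ attaining the minimum is an \emph{Auslander generator}. One has $\repdim A\geq2$, with equality if and only if $A$ is representation-finite \cite{A}. If $M$ is a generator-cogenerator with $\gldim\End_AM\leq e+2$, then every $A$-module $X$ fits into an exact sequence
\[ 0\to M_e\to\cdots\to M_0\to X\to0 \]
with all $M_i\in\add M$, see \cite[Lemma 2.1]{EHIS}.

Let $\cM$ be a subcategory of $\cD$. A morphism $M\to X$ with $M\in\cM$ is an \emph{$\cM$-approximation} if every morphism from an object of $\cM$ to $X$ factors through it. An \emph{$\cM$-resolution of length $e$} of $X$ is a sequence of triangles
\[ X_{i+1}\to M_i\to X_i\qquad(0\leq i<e) \]
such that $X_0=X$, each $M_i\to X_i$ is an $\cM$-approximation, and $X_e\in\cM$. We call the $X_i$ its \emph{syzygies}. They are allowed to be zero.

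\subsection{Tilting objects}

An object $T$ of $\cD$ is \emph{tilting} if $\Hom(T,T[i])=0$ for $i\neq0$ and $T$ generates $\cD$ as a thick subcategory. By an \emph{aisle} we mean a subcategory
\[ \cU(T)=\{X \mid \Hom(T,X[i])=0 \text{ for all } i>0\} \]
with $T$ tilting. There is an equivalence $\cD\simeq D^b(\mod\End T)$ taking $T$ to $\End T$ \cite{Ric}, and $\End T$ has finite global dimension. It takes $\cU(T)$ to the complexes with cohomology in degrees $\leq0$. Representing objects by minimal complexes of projective $\End T$-modules gives the following facts.

\begin{enumerate}[(T1)]
\item $\cU(T)$ is the smallest extension closed subcategory containing all $T[i]$ with $i\geq0$. Every object $X$ lies in a triangle $Y\to X\to Z$ with $Y\in\cU(T)$ and $Z\in\cU(T)^\perp$.
\item Every object lies in $\cU(T)[-s]\cap(\cU(T)[s])^\perp$ for large $s$. Hence, for any tilting object $T'$, we have $\cU(T)[s]\subseteq\cU(T')\subseteq\cU(T)[-s]$ for large $s$.
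\item If $\Hom(X,T[i])=0$ for all $i>r$, then $X$ is an iterated extension of objects of $\add T[i]$ with $i\leq r$. If moreover $r\geq0$ and $X\in\cU(T)$, then $X$ has an $\add T$-resolution of length $r$.
\item Let $w\geq0$ and $e\geq w+\gldim\End T$. Every object of $\cU(T)\cap(\cU(T)[w+1])^\perp$ has an $\add T$-resolution of length $e$ whose syzygies lie in this same subcategory.
\end{enumerate}
In (T3) and (T4), the syzygies are the shifted brutal truncations of the minimal complex.

\subsection{Piecewise hereditary algebras}

The algebra $B$ is \emph{piecewise hereditary} if $\cD\simeq D^b(\cH)$ for some hereditary abelian $k$-category $\cH$ with finite dimensional Hom and Ext spaces and with a tilting object. Equivalently, $B$ is derived equivalent to a quasitilted algebra. By Happel \cite{H2}, and by Happel and Reiten \cite{HR} over arbitrary fields, $B$ is then derived equivalent either to a hereditary algebra $H$ or to a canonical algebra in the sense of \cite{R}. We say that $B$ is of \emph{Dynkin type} if $H$ can be chosen representation-finite. Canonical algebras are representation-infinite.

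In the canonical case we can take for $\cH$ the category of coherent sheaves on an exceptional curve. If $k$ is algebraically closed, this curve is a weighted projective line \cite{GL}. We use the following properties, for which see \cite{LP} and \cite[Chapter 0]{K}.

\begin{enumerate}[(C1)]
\item $\cH$ is noetherian and $\tau\cH=\cH$, so that $D\Ext^1(X,Y)\cong\Hom(Y,\tau X)$. Each indecomposable object lies either in the subcategory $\cH_0$ of objects of finite length, or in the subcategory $\cH_+$ of \emph{bundles}, that is, of objects without simple subobjects. We have $\Hom(\cH_0,\cH_+)=0=\Ext^1(\cH_+,\cH_0)$. There is a tilting object in $\cH_+$.
\item $\cH_0$ is a coproduct of uniserial categories, the tubes. The simple objects of each tube form one $\tau$-orbit. There exist simple objects $W$ with $\tau W\cong W$. For every such $W$ and every nonzero bundle $E$, we have $\Hom(E,W)\neq0$.
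\item For every such $W$ there is an autoequivalence $\sigma$ of $\cH$, the tubular shift, such that each bundle $E$ has a universal extension $0\to E\to\sigma E\to W^r\to0$. Universality implies that the map $\Ext^1(W,E)\to\Ext^1(W,\sigma E)$ is zero.
\end{enumerate}

\section{Gluing resolutions}

\subsection{The definition}

\begin{definition}
Let $J$ be an interval in $\Z$. A \emph{layering of length $e$} consists of aisles $\cU_j$, for $j\in J\cup(J+1)$, and subcategories $\cM_j\subseteq\cU_j$, for $j\in J$, such that the following hold for each $j\in J$.
\begin{enumerate}[(L1)]
\item $\cU_{j+1}\subseteq\cU_j$ and $\Hom(\cM_j,\cU_{j+1}[1])=0$.
\item Every object of the \emph{layer} $\cS_j=\cU_j\cap\cU_{j+1}^\perp$ has an $\cM_j$-resolution of length $e$ whose syzygies $X_0,\dots,X_{e-1}$ lie in $\cS_j$.
\end{enumerate}
\end{definition}

\subsection{The gluing lemma}

\begin{lemma}
Given a layering of length $e$, let $\cM$ be the smallest subcategory containing all the $\cM_j$.
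\begin{enumerate}[(a)]
\item If $a\leq b$ lie in $J$, then every $X\in\cU_a\cap\cU_{b+1}^\perp$ has an $\cM$-resolution of length $e$ with syzygies in $\cU_a$.
\item Suppose that $J=\Z$ and that, for some $s\geq1$, we have $\cU_{j+s}\subseteq\cU_j[1]$ for all $j\in s\Z$. Then every object of $\cD$ has an $\cM$-resolution of length $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $b-a$. Take a triangle $Y\to X\to Z$ with $Y\in\cU_{a+1}$ and $Z\in\cU_{a+1}^\perp$. Then $Z\in\cS_a$, because $X$ and $Y[1]$ lie in $\cU_a$. Also $Y\in\cU_{b+1}^\perp$, because $X$ and $Z[-1]$ lie there. If $a=b$, then $Y=0$. Otherwise the induction hypothesis applies to $Y$. In both cases $Y$ has an $\cM$-resolution $Y_{i+1}\to M'_i\to Y_i$ of length $e$ with all $Y_i\in\cU_{a+1}$. Let $Z_{i+1}\to M''_i\to Z_i$ be a resolution of $Z$ as in (L2).

We construct triangles $Y_i\to X_i\to Z_i$, starting from $X_0=X$. Suppose the $i$-th one is given and $i<e$. By (L1) we have $\Hom(M''_i,Y_i[1])=0$, so $M''_i\to Z_i$ lifts to $X_i$. This gives a morphism $u\colon M'_i\oplus M''_i\to X_i$. By the $3\times3$ lemma, its cocone $X_{i+1}$ lies in a triangle $Y_{i+1}\to X_{i+1}\to Z_{i+1}$.

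We check that $u$ is an $\cM$-approximation. Let $f\colon N\to X_i$ with $N\in\cM_l$. The composite $N\to Z_i$ factors through $M''_i\to Z_i$, for the following reasons:
\begin{itemize}
\item if $l>a$, it is zero, since $N\in\cU_{a+1}$ and $Z_i\in\cU_{a+1}^\perp$;
\item if $l=a$, this is part of (L2);
\item if $l<a$, then $Z_{i+1}\in\cU_a\subseteq\cU_{l+1}$, so that $\Hom(N,Z_{i+1}[1])=0$.
\end{itemize}
After subtracting from $f$ a morphism which factors through $u$, we may therefore assume that $f$ factors through $Y_i$. It then factors through $M'_i$, hence through $u$.

Each $X_i$ lies in $\cU_a$. Finally, $Z_e\in\cM_a$ and $Y_e\in\cU_{a+1}$, so the last triangle splits and $X_e\cong Y_e\oplus Z_e\in\cM$.

(b) For $n\geq0$ we have $\cU_{ns}\subseteq\cU_0[n]$ and $\cU_0[-n]\subseteq\cU_{-ns}$. By (T2), every object satisfies the hypothesis of (a) for suitable $a$ and $b$.
\end{proof}

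\subsection{Chains of tilting objects}

For tilting objects $T$ and $T'$, we write $T\prec T'$ if
\[ \Hom(T,T'[i])=0\ \text{ for } i\geq1,\qquad \Hom(\tau T',T[i])=0\ \text{ for } i\geq2 . \]
This relation is preserved by triangle autoequivalences, but it is not transitive. The first condition is the usual order on silting objects \cite{AI}. The second says that $T'$ goes no further than $\tau^{-1}T[1]$ in this order. Taking $T'=\tau^{-1}T[1]$ at every step gives the cluster-tilting subcategories of \cite{BMRRT}. These are in general not stable under $\nu$, which is why we allow shorter steps.

\begin{lemma}
Let $(T_j)_{j\in\Z}$ be tilting objects with $T_j\prec T_{j+1}$ for all $j$. Then $\cU_j=\cU(T_j)$ and $\cM_j=\add T_j$ form a layering of length one.
\end{lemma}

\begin{proof}
The first condition says that $T_{j+1}\in\cU_j$. This gives $\cU_{j+1}\subseteq\cU_j$, and (L1) follows. The second says that $\Se^{-1}T_j[2]=\tau^{-1}T_j[1]$ lies in $\cU_{j+1}$. For $X\in\cS_j$ and $i\geq2$, we get
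\[ D\Hom(X,T_j[i])\cong\Hom(\Se^{-1}T_j[i],X)=0 . \]
Now (T3) gives (L2).
\end{proof}

\section{Tilting objects in hereditary categories}

\subsection{Tubular shifts}

Let $\cH$, $W$ and $\sigma$ be as in (C1)--(C3). The next lemma is a well-known form of Serre's vanishing theorem. We include the short proof.

\begin{lemma}
If $E$ and $E'$ are nonzero bundles, then $\Hom(\sigma^nE,E')=0$ and $\Hom(E',\sigma^nE)\neq0$ for all large $n$.
\end{lemma}

\begin{proof}
Since $\Hom(W,E')=0$, the restriction maps $\Hom(\sigma^{n+1}E,E')\to\Hom(\sigma^nE,E')$ are injective. They are therefore bijective for large $n$. Suppose that these spaces are nonzero. We then obtain compatible nonzero morphisms $\sigma^nE\to E'$ for large $n$. Their images form an ascending chain, which stabilises at a nonzero bundle $I$. Composing with a nonzero morphism $I\to W$ gives, for large $n$, a morphism $\sigma^{n+1}E\to W$ whose restriction to $\sigma^nE$ is nonzero. This contradicts the Serre dual of the last assertion of (C3).

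For the second claim, put $\chi=\dim\Hom-\dim\Ext^1$. The quotient $\sigma^{n+1}E/\sigma^nE$ is a nonzero sum of copies of $W$, because $\Ext^1(W,\sigma^nE)\cong D\Hom(\sigma^nE,W)\neq0$. Moreover $\chi(E',W)>0$. Hence $\chi(E',\sigma^nE)$ increases strictly with $n$, and is eventually positive.
\end{proof}

\subsection{A cofinal sequence}

In the tubular case an autoequivalence need not take $\cH$ to a shift of $\cH$. The following proposition is what allows us to treat this case together with the others.

\begin{proposition}
Let $B$ be piecewise hereditary and not of Dynkin type, and let $\Phi$ be a triangle autoequivalence of $\cD$. There exist a subcategory $\cX$ of $\cD$, tilting objects $C_0,C_1,\dots$ in $\cX$, and an integer $m$, such that:
\begin{enumerate}[(a)]
\item $\tau\cX=\cX$, and $\Hom(\cX,\cX[i])=0$ for $i\neq0,1$;
\item for each $X\in\cX$, we have $\Hom(X,C_n[1])=0$ for all large $n$;
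\item $\Phi C_n\in\cX[m]$ for all large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $\cD=D^b(\mod H)$, where $H$ is hereditary and representation-infinite. Let $\cX=\add\{\tau^nH\mid n\in\Z\}$ and $C_n=\tau^{-n}H$. The object $\tau^nH$ lies in $\mod H$ if $n\leq0$, and in $(\mod H)[-1]$ if $n>0$. This gives (a) and (b). The Auslander--Reiten components of $\cD$ are the shifts of $\cX$ and the shifts of the regular components of $\mod H$. The former have finitely many $\tau$-orbits and the latter have infinitely many, see \cite[I.5]{H1} and \cite[VIII.4]{ARS}. Hence $\Phi\cX=\cX[m]$ for some $m$.

Suppose now that $\cD=D^b(\cH)$, with $\cH$, $W$ and $\sigma$ as in 2.4. Let $\cX=\cH_+$, let $C_0$ be a tilting bundle, and put $C_n=\sigma^nC_0$. Then (a) is clear, and (b) follows from Lemma 4.1 and Serre duality. To prove (c), put
\[ I(Y,V)=\{j\in\Z\mid \Hom(Y,V[j])\neq0\}. \]
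Every indecomposable object $Y$ is of the form $Y'[l]$ with $Y'\in\cH$. If $Y'$ is a bundle, then $I(Y,W)=\{l\}$. If $Y'$ lies in the tube of $W$, then $I(Y,W)=\{l,l+1\}$. If $Y'$ lies in another tube, then $I(Y,W)$ is empty. Thus, for indecomposable $Y$,
\[ I(Y,W)=\{m\}\quad\text{if and only if}\quad Y\in\cH_+[m]. \tag{$*$} \]

Write $\Phi^{-1}W=V[l]$, where $V\in\cH$ is indecomposable. Note that $\tau V\cong V$. Let $E$ be an indecomposable summand of $C_0$.

If $V\in\cH_0$, then the socle of $V$ is simple and fixed by $\tau$. By (C1) and (C2), we get $I(\sigma^nE,V[l])=\{-l\}$ for all $n$. In this case we set $m=-l$.

If $V\in\cH_+$, then Lemma 4.1 and Serre duality give $I(\sigma^nE,V[l])=\{1-l\}$ for large $n$. In this case we set $m=1-l$.

In both cases, $I(\Phi\sigma^nE,W)=I(\sigma^nE,V[l])=\{m\}$ for large $n$, where $m$ does not depend on $E$. Now (c) follows from $(*)$.
\end{proof}

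\subsection{Interpolation}

The next step combines a resolution by one tilting object with a coresolution by a more positive one. An idea of this kind was used by Orlov \cite{Or} and Oppermann \cite{Op} to generate derived categories of curves in one step.

\begin{lemma}
Keep the notation of 4.2, and let $T,T'$ be tilting objects in $\cX$. There is a tilting object $C\in\cX$ with $\Hom(T\oplus\tau T',C[1])=0$. Every such $C$ satisfies
\[ T\prec C\prec T'[1]. \]
\end{lemma}

\begin{proof}
By 4.2(b), we can take $C=C_n$ for large $n$. The two relations require the vanishing of
\[ \Hom(T,C[i]),\quad \Hom(\tau C,T[i+1]),\quad \Hom(C,T'[i+1]),\quad \Hom(\tau T',C[i]) \]
for all $i\geq1$. The first and last spaces vanish for $i=1$ by the choice of $C$. All the others vanish by 4.2(a).
\end{proof}

\section{Algebras of finite global dimension}

\subsection{The inverse Serre image of $B$}

In this section $B$, $d$ and $c$ are as in Theorem B, and $e=2d-c$. We write $\cD^{\leq n}$ and $\cD^{\geq n}$ for the objects with cohomology in degrees $\leq n$ and $\geq n$, and $t_{\geq1}$ for the truncation functor onto $\cD^{\geq1}$. Let $\cK$ consist of the objects $Y$ with $\Hom(Y,B[i])=0$ for all $i\geq1$. These are the complexes of projective modules in degrees $\geq0$. Hence
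\[ \cK\subseteq\cD^{\geq0}\qquad\text{and}\qquad\Hom(\cK,\cD^{\leq-1})=0 . \]

The tilting object $Q=\Se^{-1}B$ satisfies $\End Q\cong B$ and $H^i(Q)\cong\Ext^i_B(DB,B)$. Thus $0\leq c\leq d$ and $Q\in\cD^{\geq c}\cap\cD^{\leq d}$. In particular $e\geq d$. Since $\Hom(Q,B[i])\cong\Hom(B,DB[i])$, we have $Q\in\cK$. Consequently $\cD^{\leq0}\subseteq\cU(Q)$.

\begin{lemma}
Suppose $c\geq1$. Put $\cE=\cU(Q)\cap\cD^{\geq1}$ and $\cN=\add(Q\oplus Q[1]\oplus\dots\oplus Q[c-1])$. Then $\cN\subseteq\cE$, and every object of $\cE$ has an $\cN$-resolution of length $e$ with syzygies in $\cE$.
\end{lemma}

\begin{proof}
The inclusion holds because $Q\in\cD^{\geq c}$. For $0\leq j<c$, put $\cU_j=\cU(Q)[j]$ and $\cM_j=\add Q[j]$, and put $\cU_c=\cU(Q)[d]$. This is a layering of length $e$. Indeed, (L1) is clear, and (L2) follows from (T4), with $w=0$ for $j<c-1$ and with $w=d-c$ for $j=c-1$.

Since $Q[d]\in\cD^{\leq0}$, we have $\cE\subseteq\cU_0\cap\cU_c^\perp$. Lemma 3.2(a) gives $\cN$-resolutions with syzygies in $\cU(Q)$. These syzygies also lie in $\cD^{\geq1}$, because $\cD^{\geq1}$ is closed under cocones.
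\end{proof}

\subsection{Resolving one layer}

Put $\cS=\cU(Q)\cap\cD^{\geq0}$, and define
\[ \cL=\add Q\ \text{ if } c=0,\qquad \cL=\{Y\in\cK\mid t_{\geq1}Y\in\cN\}\ \text{ if } c\geq1 . \]

\begin{proposition}
The subcategory $\cL$ is finite and is contained in $\cS\cap\cK$. Every object of $\cS$ has an $\cL$-resolution of length $e$ with syzygies in $\cS$.
\end{proposition}

\begin{proof}
Suppose $c=0$. Since $Q[d+1]\in\cD^{\leq-1}$, we have $\cS\subseteq(\cU(Q)[d+1])^\perp$. Apply (T4) with $w=d$. The syzygies lie in $\cD^{\geq0}$ because $Q$ does.

Suppose now $c\geq1$. Each $Y\in\cD^{\geq0}$ lies in a triangle $H^0(Y)\to Y\to t_{\geq1}Y$, and all modules belong to $\cU(Q)$. Hence $Y\in\cS$ if and only if $t_{\geq1}Y\in\cE$. In particular $\cL\subseteq\cS$.

For $N\in\cN$, let $N^+$ be the subcomplex in degrees $\geq0$ of the minimal complex of projectives representing $N$. The inclusion $N^+\to N$ identifies $t_{\geq1}N^+$ with $N$. Thus $N^+\in\cL$.

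Let $Y\in\cS$ and $Z=t_{\geq1}Y$. Suppose given a triangle $Z'\to N\to Z$ in which $N\to Z$ is an $\cN$-approximation and $Z'\in\cE$. Since $\Hom(N^+,H^0(Y)[1])=0$, the composite $N^+\to N\to Z$ lifts to $Y$. Adding a projective cover $P\to H^0(Y)$, we obtain a morphism
\[ u\colon L=N^+\oplus P\to Y \]
with $L\in\cL$. The morphism $t_{\geq1}u$ is $N\to Z$, and $H^0(u)$ is surjective. Let $K$ be the kernel of $H^0(u)$. By the $3\times3$ lemma, the cocone $Y'$ of $u$ lies in a triangle $K\to Y'\to Z'$. Therefore $Y'\in\cS$ and $t_{\geq1}Y'\cong Z'$.

We claim that $u$ is an $\cL$-approximation. Let $f\colon L'\to Y$ with $L'\in\cL$. The composite $L'\to Z$ factors through $t_{\geq1}L'\in\cN$, hence through $N\to Z$. The resulting morphism $L'\to N$ lifts to $L$, because $\Hom(L',H^0(L)[1])=0$. So we may assume that $f$ factors through $H^0(Y)$. It then factors through $H^0(L)$, because $\Hom(L',K[1])=0$. This proves the claim.

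If $Y\in\cL$, we can take $N=Z$, and then $u$ splits by the claim. Hence
\[ \cL=\add\bigl(B\oplus Q^+\oplus Q[1]^+\oplus\dots\oplus Q[c-1]^+\bigr), \]
and $\cL$ is finite.

For arbitrary $Y\in\cS$, apply the construction along a resolution of $Z$ given by Lemma 5.1. We obtain triangles $Y_{i+1}\to L_i\to Y_i$ with $Y_0=Y$, all $Y_i\in\cS$, and $t_{\geq1}Y_e\in\cN$. It remains to show that $Y_e\in\cK$. Let $j\geq1$. Since $L_i\in\cK$, the space $\Hom(Y_{i+1},B[j])$ embeds in $\Hom(Y_i,B[j+1])$. Thus $\Hom(Y_e,B[j])$ embeds in
\[ \Hom(Y,B[j+e])\cong D\Hom(Q[j+e],Y). \]
The last space is zero, because $j+e>d$ gives $Q[j+e]\in\cD^{\leq-1}$.
\end{proof}

\section{Repetitive categories}

\subsection{Automorphisms}

The repetitive category $\hat B$ is a connected, locally bounded, selfinjective category. It contains copies of $B$ indexed by $\Z$, which are shifted by $\nu_{\hat B}$. An automorphism of $\hat B$ is \emph{rigid} if it preserves each copy. A group of $k$-linear automorphisms is \emph{admissible} if it acts freely on the objects, with finitely many orbits.

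By Happel's theorem \cite[II.4.9]{H1}, the embedding $\mod B\to\mod\hat B$ extends to a triangle equivalence $\cD\simeq\underline{\mod}\,\hat B$. We identify these two categories. Every automorphism of $\hat B$ then induces a triangle autoequivalence of $\cD$. The Auslander--Reiten translation of $\hat B$ is the composite of $\Omega^2=[-2]$ with the Nakayama functor. Hence, on isomorphism classes, $\nu_{\hat B}$ acts as $\nu$ or as $\nu^{-1}$, according to the conventions chosen. The sign plays no role below.

\begin{lemma}
An infinite cyclic admissible group has a generator whose induced autoequivalence $\Phi$ has the following property. For every tilting object $T$, there exists $N\geq1$ with $\Phi^N\cU(T)\subseteq\cU(T)[1]$.
\end{lemma}

\begin{proof}
Let $g$ be a generator. On the objects of $\hat B$, it commutes with $\nu_{\hat B}$, because the latter exchanges the top and the socle of the indecomposable projective modules. Moreover $\nu_{\hat B}$ acts freely with finitely many orbits. Some power $g^a$ with $a\geq1$ therefore preserves each of these orbits, and acts on the orbit of an object $x$ as $\nu_{\hat B}^{b(x)}$.

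If $\hat B(x,y)\neq0$, then $\hat B\bigl(x,\nu_{\hat B}^{n(b(y)-b(x))}y\bigr)\neq0$ for all $n$. This forces $b(x)=b(y)$. As $\hat B$ is connected, the function $b$ is constant. It is nonzero because the action is free. Replacing $g$ by $g^{-1}$ if necessary, we find $b\geq1$ such that $\Phi^aS\cong\nu^bS$ for every simple $\hat B$-module $S$.

The aisle $\cU(B)$ is the extension closure of the objects $S[i]$, with $S$ a simple $B$-module and $i\geq0$. Since $\nu B=DB[1]$, we obtain
\[ \Phi^{an}\cU(B)=\nu^{bn}\cU(B)\subseteq\cU(B)[bn]\qquad(n\geq0). \]
The assertion now follows from (T2).
\end{proof}

\subsection{Passing to the orbit algebra}

Let $G$ be an infinite cyclic admissible group and $A=\hat B/G$. The push-down functor $F_\lambda\colon\mod\hat B\to\mod A$ is exact and takes projectives to projectives. Every indecomposable projective $A$-module is in its image. There are natural isomorphisms
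\[ \Hom_A(F_\lambda X,F_\lambda Y)\cong\bigoplus_{g\in G}\Hom_{\hat B}({}^gX,Y), \]
compatible with composition \cite{Ga}. The next proposition is a variant of the covering arguments of \cite{AST2} and \cite{DI}. It does not require $F_\lambda$ to be dense.

\begin{proposition}
\begin{enumerate}[(a)]
\item Let $\cM$ be a $G$-stable subcategory of $\cD$ with finitely many $G$-orbits of indecomposable objects. Suppose that every object of $\cD$ has an $\cM$-resolution of length $e$. Let $M$ be the direct sum of one module from each of these orbits and from each orbit of indecomposable projective $\hat B$-modules. Then $\gldim\End_AF_\lambda M\leq e+2$. In particular, $\repdim A\leq e+2$.
\item If some object of $\cD$ has nonzero morphisms to infinitely many indecomposable objects, then $A$ is representation-infinite.
\end{enumerate}
\end{proposition}

\begin{proof}
Modules have finite support and $G$ acts freely. So, for given $X$ and $Y$, the supports of ${}^gX$ and $Y$ meet for only finitely many $g$. As $G$ is torsion-free, it follows that $G$ acts freely on the isomorphism classes of indecomposable modules.

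Let $M$ be any finite sum of indecomposable modules from distinct orbits. Put
\[ \Gamma=\End_AF_\lambda M=\bigoplus_g\Hom({}^gM,M),\qquad R=\bigoplus_g\rad({}^gM,M). \]
Then $R$ is an ideal of $\Gamma$, and $\Gamma/R\cong\End M/\rad\End M$. A nonzero product of homogeneous elements of $R$ is a nonzero composite of radical morphisms between the finitely many modules ${}^gM$ with $\Hom({}^gM,M)\neq0$. Such composites have bounded length. Thus $R$ is nilpotent, and $R=\rad\Gamma$.

In particular, the indecomposable summands of $M$ are pushed down to pairwise non-isomorphic indecomposable modules. Under the hypothesis of (b) there are infinitely many orbits of indecomposable modules, so (b) follows.

Now let $M$ be as in (a), and let $\cM'=\add\{{}^gM\mid g\in G\}$. Represent an $\cM$-approximation of a module $X$ by a module homomorphism, and add a projective cover of $X$. The result is an epimorphism through which every morphism from $\cM'$ to $X$ factors. Its kernel is stably isomorphic to the cocone of the approximation. Repeating this, we obtain for every $X$ an exact sequence
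\[ 0\to M_e\to\cdots\to M_0\to X\to0 \]
with all $M_i\in\cM'$, which remains exact under every functor $\Hom({}^gM,-)$.

Only finitely many of the spaces $\rad({}^gM,M)$ are nonzero. Bases of these spaces give a morphism $f\colon E\to M$, with $E\in\cM'$, such that $\Hom({}^gM,f)$ has image $\rad({}^gM,M)$ for every $g$. Take $X=\ker f$, and apply $\Hom_A(F_\lambda M,F_\lambda-)$ to
\[ 0\to M_e\to\cdots\to M_0\to E\to M . \]
We obtain a projective resolution of $\Gamma/R$ of length $e+2$. Finally, $F_\lambda M$ is a generator, and therefore a cogenerator, because $A$ is selfinjective.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Selfinjective algebras of piecewise hereditary type}

\begin{proof}[Proof of Theorem A]
Put $A=\hat B/G$. Suppose first that $B$ is of Dynkin type. Then each object of $\cD$ has nonzero morphisms to only finitely many indecomposable objects. Every indecomposable nonprojective $\hat B$-module has a simple submodule, whose inclusion is nonzero in $\cD$. The simple modules form finitely many $G$-orbits, hence so do the indecomposable objects of $\cD$. Proposition 6.2(a), with $\cM=\cD$ and $e=0$, gives $\repdim A=2$.

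Suppose now that $B$ is not of Dynkin type. It is then derived equivalent to a representation-infinite algebra, whose regular module satisfies the hypothesis of Proposition 6.2(b). Thus $\repdim A\geq3$. Choose $\Phi$ as in Lemma 6.1, and then $\cX$, $C_n$ and $m$ as in Proposition 4.2.

We claim that $m\geq1$. Let $\cV$ be the smallest extension closed subcategory containing all $\cX[i]$ with $i\leq0$. By 4.2(a), 4.2(b) and (T3), each $X\in\cX$ is, for all large $n$, an iterated extension of objects of $\add C_n[i]$ with $i\leq0$. Suppose that $m\leq0$. Then 4.2(c) gives $\Phi\cX\subseteq\cV$, hence $\Phi\cV\subseteq\cV$. On the other hand, 4.2(a) gives $\cV\subseteq(\cU(C_0)[1])^\perp$. By Lemma 6.1, some object $\Phi^NC_0$ with $N\geq1$ lies in both $\cU(C_0)[1]$ and $\cV$, and so it is zero. This contradiction proves the claim.

Fix $T=C_n$ such that $T'=\Phi T[-m]$ lies in $\cX$. Apply Lemma 4.3 to the pairs $(T,T')$ and $(T',T')$. We obtain tilting objects $C$ and $C'$ with
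\[ T\prec C\prec T'[1]\prec C'[1]\prec T'[2]\prec\cdots\prec C'[m-1]\prec T'[m]=\Phi T . \]
If $m=1$, the chain ends at $T'[1]$. Denote its members by $T_0,\dots,T_{2m}$, and extend it to $\Z$ by $T_{j+2m}=\Phi T_j$.

By Lemma 3.3, this chain defines a layering of length one. By Lemma 6.1 applied to $T_0$, the hypothesis of Lemma 3.2(b) holds with $s=2mN$ for some $N$. Hence every object of $\cD$ has a resolution of length one by $\cM=\add\{T_j\mid j\in\Z\}$. This subcategory is $G$-stable and has finitely many orbits of indecomposable objects. Proposition 6.2(a) now shows that $\repdim A=3$, and that
\[ A\oplus F_\lambda(T_0\oplus\dots\oplus T_{2m-1}) \]
is an Auslander generator.
\end{proof}

\subsection{Consequences}

\begin{corollary}
Let $A$ be a selfinjective algebra.
\begin{enumerate}[(a)]
\item If $A$ is related to an algebra as in Theorem A by a sequence of socle equivalences and stable equivalences of selfinjective algebras, then $\repdim A\leq3$.
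\item Suppose that $k$ is algebraically closed, and that the Auslander--Reiten quiver of $A$ has a generalised standard family of quasi-tubes which is maximally saturated by simple and projective modules, in the sense of \cite{JKS}. Then $\repdim A=3$.
\end{enumerate}
\end{corollary}

\begin{proof}
The representation dimension is invariant under socle equivalence \cite[Theorem A]{AST3} and under stable equivalence \cite{Du,Gu}. This gives (a). In (b), we have $A\cong\hat B/G$ by \cite[Theorem 1.1]{JKS}, where $G$ is infinite cyclic and $B$ is a branch extension of a canonical algebra along its canonical family of tubes. Such an algebra $B$ is quasitilted of canonical type \cite{LS}, so Theorem A applies.
\end{proof}

\subsection{Arbitrary finite global dimension}

\begin{proof}[Proof of the upper bounds in Theorem B]
We use the notation of section 5. For $j\in\Z$, put $\cU_j=\nu^j\cU(Q)$ and $\cM_j=\nu^j\cL$. Since $\nu Q=B[1]$, we have $\cU_1=\cD^{\leq-1}\subseteq\cU_0[1]$, and the layer $\cS_0$ is $\cS$. The inclusion $\cL\subseteq\cK$ gives (L1), and Proposition 5.2 gives (L2). By Lemma 3.2(b) with $s=1$, every object of $\cD$ has a resolution of length $e=2d-c$ by the subcategory $\cM$ generated by the $\cM_j$.

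The autoequivalence induced by $\rho$ fixes $B$ up to isomorphism. It therefore preserves $Q$, $\cK$ and the truncation functors, and hence $\cL$. So a generator of $G$ takes $\cM_j$ to $\cM_{j+r}$ for every $j$. Thus $\cM$ is $G$-stable, and it has finitely many orbits of indecomposable objects because $\cL$ is finite. Proposition 6.2(a) gives $\repdim\hat B/G\leq 2d-c+2$.

Recall that $B$ is $d$-representation infinite if $\gldim B\leq d$ and $(\Se^{-1}[d])^iB$ is a module for every $i\geq0$ \cite{HIO}. Taking $i=1$ gives $c=d=\gldim B$, and the bound becomes $d+2$.
\end{proof}

\section{Examples}

In this section $k$ is algebraically closed.

\subsection{Trivial extensions of canonical algebras}

Consider a weighted projective line with weights $p_1,\dots,p_\ell$, where $\ell\geq3$, in the notation of \cite{GL}. Let $T=\bigoplus_{0\leq\vec x\leq\vec c}\cO(\vec x)$. Then $B=\End T$ is a canonical algebra. Put $A=\Triv(B)$, so that $\Phi=\tau[2]$.

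The functor $\tau$ is the twist by $\vec\omega=(\ell-2)\vec c-\sum\vec x_i$. Let $C=T(n\vec c\,)$ with $n\geq3\ell-5$. For $0\leq\vec x,\vec y\leq\vec c$ and $j=1,2,3$, the element $\vec x-\vec y+j\vec\omega-n\vec c$ has negative degree. By Serre duality, $\Ext^1(T\oplus\tau T\oplus\tau^2T,C)=0$. In particular $C$ is a $B$-module, and Lemma 4.3 gives
\[ T\prec C\prec\tau T[1]\prec C[1]\prec\tau T[2]. \]
Since $\tau T[1]=DB$, the module
\[ A\oplus B\oplus DB\oplus C\oplus\Omega_A^{-1}C \]
is an Auslander generator for $\mod A$.

If $\sum(1-1/p_i)>2$, for instance for the weights $(2,3,7)$, then $A$ is wild. It is not of wild tilted type. Indeed, the simple sheaves give $\tau_A$-periodic modules, whereas algebras of wild tilted type have none \cite{EKS}. So neither \cite{AST2} nor \cite{CCWX} applies to $A$.

\subsection{Beilinson algebras}

Let $\Lambda_n=\End(\cO\oplus\dots\oplus\cO(n))$ be the Beilinson algebra of $\mathbb P^n$, where $n\geq1$. The argument for the next lemma is Rouquier's \cite{Ro2}.

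\begin{lemma}
If there is an exact and dense functor $\mod A\to\mod\Lambda_n$, then $\repdim A\geq n+2$.
\end{lemma}

\begin{proof}
Let $\repdim A=e+2$. Under the equivalence $D^b(\mod\Lambda_n)\simeq D^b(\operatorname{coh}\mathbb P^n)$, the structure sheaves of closed points correspond to modules. By 2.2, each of them is obtained by $e$ cones from sums of shifts of summands of one fixed complex, namely the image of an Auslander generator.

Choose a closed point at which all cohomology sheaves of this complex are locally free, and localise there. The complex becomes a sum of shifted free modules over a regular local ring of dimension $n$. So the residue field $k$ is obtained from such sums by $e$ cones. By induction on $e$, any composite of $e+1$ morphisms which are zero on cohomology vanishes on an object obtained in this way. The Koszul resolution gives $n$ such morphisms
\[ k\to\Omega k[1]\to\cdots\to\Omega^nk[n] \]
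whose composite is nonzero. Hence $n\leq e$.
\end{proof}

The algebra $\Lambda_d$ is $d$-representation infinite \cite{HIO}, and restriction $\mod\Triv(\Lambda_d)\to\mod\Lambda_d$ is exact and dense. Therefore $\repdim\Triv(\Lambda_d)=d+2$. This completes the proof of Theorem B.

\subsection{Generalised standard tubes}

Skowro\'nski showed that every algebra is a quotient of a selfinjective algebra with a generalised standard stable tube, see \cite{S2} and the introduction of \cite{JKS}. We use a simple variant of his construction.

\begin{proof}[Proof of Theorem C]
Choose a vertex $v$ of the quiver of $\Lambda_n$. Add two vertices $a,z$ and three arrows
\[ \alpha\colon a\to v,\qquad\beta\colon v\to z,\qquad\gamma\colon a\to z . \]
Let $B$ be the algebra defined by the relations of $\Lambda_n$, together with $\alpha\delta=0=\delta\beta$ for all arrows $\delta$ of $\Lambda_n$. It is triangular, hence of finite global dimension. Put $A=\Triv(B)$.

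If $\varepsilon$ is the identity of $\Lambda_n$, then $X\mapsto X\varepsilon$ is an exact functor $\mod A\to\mod\Lambda_n$. It is dense, because $\Lambda_n$ is also a quotient of $A$. By Lemma 8.2, $\repdim A\geq n+2$. In particular $A$ is representation-infinite.

The projective $B$-module $P(a)$ has basis $e_a,\alpha,\alpha\beta,\gamma$, and $P(z)$ is simple. The cokernel $E$ of $\gamma\colon P(z)\to P(a)$ is uniserial, with composition factors at $a$, $v$ and $z$. So $\End E=k$. The injective module $I(z)$ has a basis dual to $e_z,\beta,\alpha\beta,\gamma$, and $I(a)$ is simple. The morphism $I(z)\to I(a)$ induced by $\gamma$ is surjective, with kernel isomorphic to $E$. Thus $\Se E\cong E[1]$, that is, $E[-2]\cong\nu^{-1}E$. Pushing down to the symmetric algebra $A$, we obtain $\tau_AE\cong\Omega_A^2E\cong E$.

By \cite{HPR}, the stable Auslander--Reiten component of $E$ is a tube of rank one. No projective module $P$ is attached to it. Otherwise we would have $\rad P\cong P/\soc P$, so that all composition factors of $P$ would be isomorphic, and the connected symmetric algebra $A$ would be local. Since $\End E=k$, the module $E$ lies on the mouth of this tube. A stable tube whose mouth consists of pairwise orthogonal bricks is generalised standard \cite[Corollary 5.3]{S1}. This finishes the proof.
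\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AI} T. Aihara, O. Iyama, Silting mutation in triangulated categories, J. London Math. Soc. 85 (2012), 633--668.

\bibitem{APT} I. Assem, M. I. Platzeck, S. Trepode, On the representation dimension of tilted and laura algebras, J. Algebra 296 (2006), 426--439.

\bibitem{AST1} I. Assem, A. Skowro\'nski, S. Trepode, The representation dimension of a selfinjective algebra of euclidean type, arXiv:1510.06443.

\bibitem{AST2} I. Assem, A. Skowro\'nski, S. Trepode, The representation dimension of a selfinjective algebra of wild tilted type, arXiv:1607.00305.

\bibitem{AST3} I. Assem, A. Skowro\'nski, S. Trepode, Invariance of representation dimension under socle equivalence of selfinjective algebras, arXiv:1710.02567.

\bibitem{A} M. Auslander, Representation dimension of Artin algebras, Queen Mary College Mathematics Notes, 1971.

\bibitem{ARS} M. Auslander, I. Reiten, S. O. Smal\o, Representation Theory of Artin Algebras, Cambridge University Press, 1995.

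\bibitem{BMRRT} A. B. Buan, R. Marsh, M. Reineke, I. Reiten, G. Todorov, Tilting theory and cluster combinatorics, Adv. Math. 204 (2006), 572--618.

\bibitem{CCWX} L. Chen, Z. Chen, Y. Wen, W. Xia, Auslander--Reiten translation and the representation dimension of tame algebras, arXiv:2611.41684.

\bibitem{CP} F. U. Coelho, M. I. Platzeck, On the representation dimension of some classes of algebras, J. Algebra 275 (2004), 615--628.

\bibitem{DI} E. Darp\"o, O. Iyama, $d$-representation-finite self-injective algebras, Adv. Math. 362 (2020), 106932.

\bibitem{Du} A. Dugas, Representation dimension as a relative homological invariant of stable equivalence, Algebr. Represent. Theory 10 (2007), 223--240.

\bibitem{EHIS} K. Erdmann, T. Holm, O. Iyama, J. Schr\"oer, Radical embeddings and representation dimension, Adv. Math. 185 (2004), 159--177.

\bibitem{EKS} K. Erdmann, O. Kerner, A. Skowro\'nski, Self-injective algebras of wild tilted type, J. Pure Appl. Algebra 149 (2000), 127--176.

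\bibitem{Ga} P. Gabriel, The universal cover of a representation-finite algebra, Lecture Notes in Math. 903, Springer, 1981, 68--105.

\bibitem{GL} W. Geigle, H. Lenzing, A class of weighted projective curves arising in representation theory of finite dimensional algebras, Lecture Notes in Math. 1273, Springer, 1987, 265--297.

\bibitem{Gu} X. Guo, Representation dimension: an invariant under stable equivalence, Trans. Amer. Math. Soc. 357 (2005), 3255--3263.

\bibitem{H1} D. Happel, Triangulated Categories in the Representation Theory of Finite Dimensional Algebras, Cambridge University Press, 1988.

\bibitem{H2} D. Happel, A characterization of hereditary categories with tilting object, Invent. Math. 144 (2001), 381--398.

\bibitem{HPR} D. Happel, U. Preiser, C. M. Ringel, Vinberg's characterization of Dynkin diagrams using subadditive functions with application to DTr-periodic modules, Lecture Notes in Math. 832, Springer, 1980, 280--294.

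\bibitem{HR} D. Happel, I. Reiten, Hereditary abelian categories with tilting object over arbitrary base fields, J. Algebra 256 (2002), 414--432.

\bibitem{HIO} M. Herschend, O. Iyama, S. Oppermann, $n$-representation infinite algebras, Adv. Math. 252 (2014), 292--342.

\bibitem{HW} D. Hughes, J. Waschb\"usch, Trivial extensions of tilted algebras, Proc. London Math. Soc. 46 (1983), 347--364.

\bibitem{I} O. Iyama, Finiteness of representation dimension, Proc. Amer. Math. Soc. 131 (2003), 1011--1014.

\bibitem{JKS} A. Jaworska-Pastuszak, M. Kwiecie\'n, A. Skowro\'nski, Selfinjective algebras having a generalized standard family of quasi-tubes maximally saturated by simple and projective modules, arXiv:1802.04577.

\bibitem{K} D. Kussin, Noncommutative curves of genus zero: related to finite dimensional algebras, Mem. Amer. Math. Soc. 201 (2009), no. 942.

\bibitem{LP} H. Lenzing, J. A. de la Pe\~na, Concealed-canonical algebras and separating tubular families, Proc. London Math. Soc. 78 (1999), 513--540.

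\bibitem{LS} H. Lenzing, A. Skowro\'nski, Quasi-tilted algebras of canonical type, Colloq. Math. 71 (1996), 161--181.

\bibitem{Op} S. Oppermann, Representation dimension of quasi-tilted algebras, J. London Math. Soc. 81 (2010), 435--456.

\bibitem{Or} D. Orlov, Remarks on generators and dimensions of triangulated categories, Mosc. Math. J. 9 (2009), 153--159.

\bibitem{Ric} J. Rickard, Morita theory for derived categories, J. London Math. Soc. 39 (1989), 436--456.

\bibitem{R} C. M. Ringel, The canonical algebras (with an appendix by W. Crawley-Boevey), Banach Center Publ. 26, Part 1, 1990, 407--432.

\bibitem{Ro1} R. Rouquier, Representation dimension of exterior algebras, Invent. Math. 165 (2006), 357--367.

\bibitem{Ro2} R. Rouquier, Dimensions of triangulated categories, J. K-Theory 1 (2008), 193--256.

\bibitem{S1} A. Skowro\'nski, Generalized standard Auslander--Reiten components, J. Math. Soc. Japan 46 (1994), 517--543.

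\bibitem{S2} A. Skowro\'nski, Generalized canonical algebras and standard stable tubes, Colloq. Math. 90 (2001), 77--93.

\end{thebibliography}

\end{document}
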